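\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[small]{titlesec}
\usepackage[small,it]{caption}
\usepackage[margin=1.15in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\regions}{%
  \fill[black!15] (2,0) rectangle (4,2);
  \fill[black!15] (0,2) rectangle (2,4);
  \fill[black!15] (2,4) rectangle (4,6);
  \fill[black!15] (4,2) rectangle (6,4);
  \draw (2,0)--(2,6) (4,0)--(4,6) (0,2)--(6,2) (0,4)--(6,4);
  \node at (3.2,3) {$\alpha$};}

\titleformat{\section}{\large\sc}{\thesection.}{1em}{}

\title{\sc A Short Proof of Non-Deflatability\\ for Decomposable Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
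\maketitle

\begin{abstract}
Albert, Atkinson, Homberger and Pantone showed that, for most decomposable patterns $\pi$, every permutation avoiding $\pi$ is contained in a simple permutation avoiding $\pi$. We give a short, self-contained proof of their theorem. The proof also removes one of their hypotheses, and so shows that $\Av(164532)$ is not deflatable, a case they left open.
\end{abstract}

\section{Introduction}

A permutation class is often studied by finding its simple permutations and then inflating them~\cite{AA,V}. This works especially well when the simple permutations all lie in a proper subclass, and Albert, Atkinson, Homberger and Pantone~\cite{AAHP} called such classes \emph{deflatable}. Their main result is that a class defined by one decomposable pattern is, outside a narrow family, never deflatable. Their proof is spread over eight theorems, most of them with several cases. Here we give a short proof.

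After fixing terminology, we state the theorem and compare the two proofs. Section~\ref{sec:prelim} reduces the theorem to a question about a single interval, and Section~\ref{sec:notdef} answers that question. These two sections contain the whole proof. Section~\ref{sec:def}, which is independent of them, verifies the infinite family of deflatable classes from~\cite{AAHP}, and Section~\ref{sec:open} records what remains open.

We identify a permutation $\omega$ with its diagram, the set of points $(i,\omega(i))$. Thus ``first'' and ``last'' refer to position, and ``lowest'' and ``highest'' to value. An \emph{occurrence}, or \emph{copy}, of $\pi$ in $\omega$ is a set of entries ordered in the same way as $\pi$. The permutations with no such occurrence form the \emph{principal class} $\Av(\pi)$. An \emph{interval} is a set of entries that is contiguous both in position and in value. It is \emph{non-trivial} if it has at least two entries and is not the whole permutation, and a permutation with no non-trivial interval is \emph{simple}. A class is therefore deflatable exactly when one of its members is contained in none of its simple members. A \emph{bond} is an interval with two entries, and is either increasing or decreasing.

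The \emph{sum} $\phi\oplus\psi$ places $\psi$ northeast of $\phi$, and the \emph{skew sum} $\phi\ominus\psi$ places it southeast. A permutation is \emph{sum-decomposable} if it is a sum of two non-empty permutations. Every permutation is uniquely a sum of sum-indecomposable ones, its \emph{components}. The skew versions of these terms are defined likewise, and \emph{indecomposable} means both sum- and skew-indecomposable. No permutation is decomposable in both ways. The symmetries of the square preserve deflatability, so among decomposable patterns it is enough to consider sums.

\begin{theorem}\label{thm:main}
Let $\pi$ be a sum-decomposable permutation other than $12$, $132$ and $213$. Then $\Av(\pi)$ is not deflatable in each of the following cases:
\begin{enumerate}
\item[(i)] $\pi$ has at least three components, or has two components each of length at least $2$;
\item[(ii)] $\pi=1\oplus\rho$, where $\rho$ is sum-indecomposable and lacks at least one of the two kinds of bond;
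\item[(iii)] $\pi=1\oplus\rho$, where $\rho$ ends with its lowest entry and $\rho(1)\ge 3$.
\end{enumerate}
\end{theorem}

In particular, if $\pi$ is decomposable, $|\pi|\ge4$ and $\Av(\pi)$ is deflatable, then up to symmetry $\pi=1\oplus\rho$ with $\rho$ sum-indecomposable and having both kinds of bond. The three excluded patterns give infinite classes with finitely many simple permutations, and these are deflatable.

In the numbering of the arXiv version of~\cite{AAHP}, part~(i) is Theorems~3.1 and~3.2, and part~(ii) is Theorems~3.3--3.7. Part~(iii) is Theorem~3.8 without its hypothesis that $\rho(1)\ne|\rho|$. It therefore covers $164532=1\oplus53421$, one of the three patterns in Question~5.3 of that paper.

We keep the strategy of~\cite{AAHP}, which is to pass to an indecomposable permutation and break its intervals by inserting one entry at a time. The linking entry in Lemma~\ref{lem:indec}, Lemma~\ref{lem:corners}, and the device of letting an old entry replace the inserted one also come from there. All are proved again below.

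The main new step is Lemma~\ref{lem:gap}. After inverting so that $\rho(1)\le\rho^{-1}(1)$, we can choose the position of the new entry so that the interval being broken contributes nothing to a copy of $\rho$. Only the height of the new entry is then left to choose, and one argument replaces the six theorems on $1\oplus\rho$. For part~(i), we show that the two-sided argument in the last subcase of \cite[Theorem~3.2]{AAHP} suffices on its own. The preliminaries are shorter too: one linking step serves for every $\pi$, and progress is measured just by counting intervals.

\section{Preliminary Lemmas}\label{sec:prelim}

In this section and the next, $\pi$ is sum-decomposable and is not $12$, $132$ or $213$.

\begin{lemma}\label{lem:indec}
Every $\omega\in\Av(\pi)$ is contained in an indecomposable member of $\Av(\pi)$.
\end{lemma}

\begin{proof}
After a half-turn of all diagrams if necessary, we may assume that if $\pi$ has exactly two components, then the second has length at least $2$. Since $\pi$ is skew-indecomposable, $\omega\ominus21$ avoids $\pi$. So we may also assume that $\omega$ is sum-indecomposable and has length at least $3$.

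Suppose that $\omega=\phi\ominus\psi$. Let $c$ be the last entry of $\phi$ and $a$ the highest entry of $\psi$, and insert $x$ immediately left of $c$ and immediately below $a$. Nothing lies southwest of $x$, and only the decreasing pair $c,a$ lies northeast of it. An occurrence of $\pi$ using $x$ would thus have $x$ in its first component and would have just one other component, necessarily $\{c,a\}$. But $x$ is the only entry left of $c$ and below $a$, so this would force $\pi=132$.

Hence the extension avoids $\pi$. It is still sum-indecomposable, because $x$ is not in a corner of the diagram. It has fewer skew components, because $x$ joins those of $c$ and $a$. Repeat until only one skew component remains.
\end{proof}

Let $\alpha$ be a non-trivial interval of $\omega\in\Av(\pi)$. A new entry $x$ \emph{breaks} $\alpha$ if it lies between two entries of $\alpha$ in one coordinate, while in the other coordinate some entry of $\omega$ separates $x$ from all of $\alpha$. Call $\alpha$ \emph{unbreakable} if every entry that breaks it creates an occurrence of $\pi$.

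\begin{lemma}\label{lem:unbreakable}
If $\Av(\pi)$ is deflatable, then some indecomposable $\omega\in\Av(\pi)$ has an unbreakable interval.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:indec}, some indecomposable $\omega\in\Av(\pi)$ is contained in no simple member of $\Av(\pi)$. Choose such an $\omega$ with the fewest non-trivial intervals, and let $\alpha$ be a longest one. Suppose that $x$ breaks $\alpha$ and that $\omega^+=\omega\cup\{x\}$ avoids $\pi$. By symmetry, say that $x$ lies within $\alpha$ by position and is separated from it in value by $v$.

Let $J\ne\{x\}$ be an interval of $\omega^+$ containing $x$. It contains a positional neighbour of $x$, which belongs to $\alpha$, and so it contains $v$. Thus $J\setminus\{x\}$ and $\alpha$ are intersecting intervals of $\omega$. Their union is an interval longer than $\alpha$, and hence is all of $\omega$. Now $\omega$ is not a union of two proper intervals: the one containing the first entry would also contain the highest or the lowest entry, and would be a summand or a skew summand. Therefore $J=\omega^+$.

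It follows that every non-trivial interval of $\omega^+$ omits $x$, and so is a non-trivial interval of $\omega$ other than $\alpha$. Also $\omega^+$ is indecomposable, since a summand or skew summand containing $x$ would have to be $\{x\}$, and $x$ is neither first nor last. This contradicts the choice of $\omega$.
\end{proof}

\section{Non-Deflatable Permutation Classes}\label{sec:notdef}

Suppose that $\Av(\pi)$ is deflatable, and fix an indecomposable $\omega\in\Av(\pi)$ with an unbreakable interval $\alpha$. We derive a contradiction in each case of Theorem~\ref{thm:main}.

The entries outside $\alpha$ fall into the regions $\beta$, $\gamma$, $\delta$ and $\epsilon$ to its southwest, northwest, northeast and southeast (Figure~\ref{fig:regions}). As $\omega$ is indecomposable, neither $\beta\cup\delta$ nor $\gamma\cup\epsilon$ is empty. We may apply a reflection to $\pi$, $\omega$ and $\alpha$ together. Reflection in the diagonal, which is inversion, exchanges $\gamma$ and $\epsilon$. Reflection in the antidiagonal exchanges $\beta$ and $\delta$ and reverses the order of the components of $\pi$.

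A \emph{gap} is the vertical strip between two consecutive entries of $\alpha$. If we insert $x$ in a gap, higher than some entry of $\gamma\cup\delta$, then $x$ breaks $\alpha$ and so belongs to an occurrence of $\pi$. Every insertion in the two theorems below is of this kind.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
  \regions
  \node at (1,1) {$\beta$}; \node at (1,5) {$\gamma$};
  \node at (5,5) {$\delta$}; \node at (5,1) {$\epsilon$};
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=.55]
  \regions
  \fill (2,3) circle (.09) node[left] {$a$};
  \fill (.7,4.6) circle (.09) node[left] {$m$};
  \fill (1.6,5.5) circle (.09) node[left] {$c'$};
  \fill (2.3,4.85) circle (.09) node[right] {$x$};
  \draw[dashed] (.7,4.85)--(2.3,4.85)--(2.3,3);
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=.55]
  \fill[black!15] (0,0) rectangle (2,2);
  \regions
  \fill (2,3) circle (.09);
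  \fill (1,4.5) circle (.09);
  \fill (4.8,5.3) circle (.09) node[right] {$d$};
  \fill (2.3,5.05) circle (.09) node[above] {$x$};
  \draw[dashed] (4.8,5.05)--(2.3,5.05)--(2.3,3);
\end{tikzpicture}
\caption{The regions around $\alpha$ (left), the insertion in Theorem~\ref{thm:two-sided} (centre), and an insertion in Theorem~\ref{thm:one-sided} (right). Shaded regions contain no entries of $\omega$.}
\label{fig:regions}
\end{figure}

Write $\lambda$ and $\rho$ for the first and last components of $\pi$.

\begin{lemma}\label{lem:corners}
The region $\beta$ avoids $\lambda$ and the region $\delta$ avoids $\rho$. Consequently, if $x$ is inserted in a gap, above $\alpha$, then $x$ lies in the last component of every occurrence of $\pi$.
\end{lemma}

\begin{proof}
Suppose that $\delta$ contains $\rho$, and choose a copy whose lowest entry $d$ is as high as possible. Insert $x$ in any gap, immediately above $d$, and consider a resulting occurrence of $\pi$. If $x$ is in the last component, then the earlier components lie southwest of the chosen copy, so $\omega$ contains $\pi$. If it is not, then the last component is a copy of $\rho$ in $\delta$ lying wholly above $d$. Both are impossible.

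The claim about $\beta$ follows by reflection in the antidiagonal. The final claim holds because every entry northeast of $x$ belongs to $\delta$.
\end{proof}

\begin{theorem}\label{thm:two-sided}
In case (i), the class $\Av(\pi)$ is not deflatable.
\end{theorem}

\begin{proof}
Inverting if necessary, assume that $\gamma$ is non-empty. Let $c$ be its lowest entry and $c'$ its last entry. We claim that
\begin{equation}\label{eq:claim}
\text{$\pi=\lambda\oplus\rho$, and $\omega$ has a copy of $\lambda$ strictly left of $c'$ with no entry above $c$.}\tag{$*$}
\end{equation}
Let $a$ be the first entry of $\alpha$ and $m$ the lowest entry above $\alpha$. Insert $x$ immediately right of $a$ and immediately above $m$, and consider a resulting occurrence of $\pi$. By Lemma~\ref{lem:corners}, its first component lies southwest of $x$, hence within $\beta\cup\{a,m\}$, and must use $a$ or $m$. No entry southwest of $x$ is northeast of $a$ or of $m$, so there is no middle component. Thus $\pi=\lambda\oplus\rho$ and $|\lambda|,|\rho|\ge2$.

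The copy of $\lambda$ uses $m$, for otherwise $a$ would be both its last and its highest entry. So $m$ is left of $x$, which means that $m=c$. Now $x$ is the lowest entry of the copy of $\rho$, and therefore is not its first entry. That first entry lies in $\gamma$, to the right of the copy of $\lambda$. This proves~\eqref{eq:claim}.

Reflection in the antidiagonal preserves our hypotheses and exchanges the roles of $c$ and $c'$. So \eqref{eq:claim} also gives a copy of $\rho$ in $\omega$ strictly above $c$ with no entry left of $c'$. It lies northeast of the copy of $\lambda$, and so $\omega$ contains $\pi$, a contradiction.
\end{proof}

In cases (ii) and (iii) we have $\pi=1\oplus\rho$ with $\rho$ sum-indecomposable of length $r\ge3$. We may assume that
\[
\rho(1)\le\rho^{-1}(1).
\]
In case (iii) this is automatic, and in case (ii) it can be arranged by inversion, which preserves both kinds of bond. By Lemma~\ref{lem:corners}, $\beta$ is empty, and so $\delta$ is not. We call the first entry of an occurrence of $\pi$ its \emph{base}, and the remaining entries its \emph{$\rho$-part}.

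\begin{lemma}\label{lem:gap}
There is a gap such that, whenever $x$ is inserted in that gap and above $\alpha$, the $\rho$-part of every occurrence of $\pi$ contains $x$ and lies in $\gamma\cup\{x\}\cup\delta$.
\end{lemma}

\begin{proof}
Take the first gap if $\rho(1)<r$, and the last gap if $\rho(1)=r$. By Lemma~\ref{lem:corners}, $x$ is in the $\rho$-part. The base is southwest of $x$, so it lies in $\gamma\cup\alpha$, and no entry of $\epsilon$ is used. Suppose that the $\rho$-part has $k\ge1$ entries in $\alpha$. Then the base is in $\alpha$, the $\rho$-part lies in $\alpha\cup\{x\}\cup\delta$, and those $k$ entries are its lowest.

If $\rho(1)<r$, then the base is the first entry of $\alpha$, and the $\rho$-part begins with $x$ followed by those $k$ entries. Hence
\[
k+1\le\rho(1)\le\rho^{-1}(1)\le k+1.
\]
So the first $k+1$ entries of $\rho$ are its $k+1$ lowest. As $\rho$ is sum-indecomposable, $r=k+1=\rho(1)$, a contradiction.

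If $\rho(1)=r$, then also $\rho^{-1}(1)=r$. The $\rho$-part ends with its lowest entry, which is in $\alpha$, so it misses $\delta$. Then $x$ is its highest entry, and hence its first. Only one entry of $\alpha$ follows $x$, so $r=2$, again a contradiction.
\end{proof}

\begin{theorem}\label{thm:one-sided}
In cases (ii) and (iii), the class $\Av(\pi)$ is not deflatable.
\end{theorem}

\begin{proof}
Let $d$ be the first entry of $\delta$ in case (ii), and the lowest entry of $\delta$ in case (iii). We insert $x$ in the gap given by Lemma~\ref{lem:gap}, adjacent to $d$ in value, and consider a resulting occurrence of $\pi$.

\smallskip
\emph{Case 1: $d$ is the lowest entry above $\alpha$.}
Put $x$ immediately above $d$. The base is then in $\alpha$, so the $\rho$-part lies in $\{x\}\cup\delta$ and begins with $x$. The only entry of $\delta$ below $x$ is $d$, and $\rho(1)\ne1$. So $d$ is used and $\rho(1)=2$, which (iii) forbids. In (ii), $d$ must be the second entry of the $\rho$-part. Then $\rho$ begins with $21$, which is impossible for a sum-indecomposable permutation of length at least $3$.

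\smallskip
\emph{Case 2: some entry separates $d$ from $\alpha$ in value.}
Now $x$ breaks $\alpha$ whether it is immediately above or immediately below $d$.

In (ii), make the pair $x,d$ increasing if $\rho$ has no increasing bond, and decreasing otherwise. By Lemma~\ref{lem:gap}, no entry of the occurrence lies between $x$ and $d$ in position. So $d$ is not used, since $x,d$ would form a bond of a kind that $\rho$ lacks.

In (iii), put $x$ below $d$, and hence below all of $\delta$. The $\rho$-part ends with its lowest entry, so it misses $\delta$. By Lemma~\ref{lem:gap}, it ends with $x$.

Either way, $d$ is not in the occurrence, and no entry of the occurrence separates $d$ from $x$ in position or in value. Replacing $x$ by $d$ gives an occurrence of $\pi$ in $\omega$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Deflatable Permutation Classes}\label{sec:def}

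Some restriction on $\rho$ is needed in Theorem~\ref{thm:main}. It is shown in~\cite{AAHP} that $\Av(1\oplus23541)$ is deflatable, so the condition $\rho(1)\ge3$ cannot be dropped from (iii). That paper also gives an infinite family of deflatable principal classes. The construction and the method below are theirs; for completeness we supply the verification that they leave to the reader. As usual, $\sigma[\tau_1,\dots,\tau_k]$ denotes the permutation obtained by replacing the $i$th entry of $\sigma$ with an interval, or \emph{block}, that is a copy of $\tau_i$.

\begin{theorem}[{\cite[Theorem 4.3]{AAHP}}]
For every non-empty $\theta$, the class avoiding $\pi=251364[1,\theta,1,1,1,1]$ is deflatable.
\end{theorem}

\begin{proof}
Let $\omega=25173486[1,\theta,1,\theta,1,1,1,1]$, and name its blocks $2,S,1,T,3,4,8,6$ from left to right.

First, $25173486$ avoids $251364$. The third entry of an occurrence would be $1$ or $3$. If it is $1$, then the occurrence begins $2,5,1$ and needs an entry positioned between $3$ and $4$. If it is $3$, then the occurrence ends $4,8,6$ and needs an entry valued between $3$ and $4$. Since $251364$ is simple, every copy of it in $\omega$ therefore lies in a single block. An occurrence of $\pi$ would then also lie in a single block, which is too short. So $\omega\in\Av(\pi)$.

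Now let $\sigma$ be a simple permutation containing $\omega$. Let $s$ be the lowest entry of $S$ and $t$ the last entry of $T$. Consider the entries of $\sigma$ strictly between $t$ and $8$ in position and strictly between $2$ and $s$ in value. Let $J$ be the skew component of this set that contains $3$ and $4$. As $J$ is not an interval of $\sigma$, some entry $x$ outside this set lies between two entries of $J$ in one coordinate. As $J$ is skew-indecomposable, these two entries can be taken to be an increasing pair $p,q$. Wherever $x$ lies, $\sigma$ contains $\pi$:
\[
\begin{array}{ll|ll}
\multicolumn{2}{c|}{\text{$x$ between $p$ and $q$ in position}}&
\multicolumn{2}{c}{\text{$x$ between $p$ and $q$ in value}}\\ \hline
\text{below $2$} & 2,T,x,q,8,6 & \text{left of $1$} & x,T,p,q,8,6\\
\text{above $s$, below $6$} & s,T,p,x,8,6 & \text{right of $1$, left of $t$} & 2,S,1,x,t,q\\
\text{above $6$} & 2,S,1,p,x,q & \text{right of $8$} & 2,S,1,p,8,x
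\end{array}
\]
Thus no simple member of $\Av(\pi)$ contains $\omega$.
\end{proof}

\section{Open Questions}\label{sec:open}

Up to symmetry, three decomposable patterns of length $6$ were left undecided in~\cite{AAHP}. Theorem~\ref{thm:main}(iii) settles $164532$, and the rest of their question remains.

\begin{question}
Is $\Av(146523)$ deflatable? Is $\Av(154623)$?
\end{question}

Lemma~\ref{lem:gap} applies to both patterns, and so does Case~1 of Theorem~\ref{thm:one-sided}, since $\rho(1)\ge3$. The obstacle is Case~2. Here $\rho$ is $35412$ or $43512$, and it has both kinds of bond and does not end with its lowest entry, so neither of our choices of height is guaranteed to work.

\end{document}
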